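\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\Half}{\mathcal{H}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\title{Chromatic roots of $3$- and $4$-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification:} Primary 05C31. Secondary 05C10, 05C40, 30C15.\\
{\em Key words and phrases: Chromatic polynomial, chromatic root, planar graph, connectivity, plane triangulation, flow polynomial}}

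\begin{document}

\begin{abstract}
We study Sokal's problem of determining the closure of the set of chromatic roots of $3$-connected planar graphs. We show that outside the half-disc $|q-2|\le 1$, $\re q\le 2$, this closure is the same as for all planar graphs. In particular, it contains every complex number outside the square $0<\re q<2$, $|\operatorname{Im} q|<1$. We also show that real chromatic roots of $3$-connected planar graphs are dense in $[2,3]$. For $4$-connected planar graphs we prove density outside a lima\c{c}on contained in the disc $|q-2|\le 2$, and for $4$-connected plane triangulations we prove density in the region $\re q\ge 5/2$, $|q-2|\ge 1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeros of the chromatic polynomial $P_G(q)$ of a graph $G$, called chromatic roots, have been studied in connection with map coloring and with phase transitions in the Potts model; see the surveys of Jackson and Sokal \cite{Jac03,Sok05}. Sokal proved that chromatic roots are dense in $\C$, and that those of planar graphs are dense outside the disc $|q-1|<1$ \cite{Sok04}. Bencs, Huijben, and Regts extended the planar result to the half-plane $\re q>3/2$ \cite{BHR23}.

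The planar graphs in these works are series-parallel, and the constructions depend on their $2$-vertex cuts. Joining a graph to a clique raises its connectivity and only translates its roots, but this destroys planarity. Sokal therefore asked for the closure of the set of chromatic roots of $3$-connected planar graphs \cite[Question 9.8]{Sok05}. The purpose of this paper is to answer that question outside a small explicit region, and to do the same for $4$-connected planar graphs.

Earlier examples of higher connectivity include wheels, bipyramids, and lattice strips \cite{BDS72,BK79,RR91}. These are recursive families, and by the theorem of Beraha, Kahane, and Weiss \cite{BKW78} the roots of each one accumulate on curves and at isolated points. We use recursive families in a different way. A long strip inserted into a face of a plane graph improves its connectivity. For suitable $q$ it also carries almost no information about the colors from one end to the other, so it changes the chromatic polynomial approximately by a scalar.

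\subsection{Main results}

Let $\Z_k\subseteq\C$ be the closure of the set of chromatic roots of $k$-connected planar graphs, and let $\Z$ be the corresponding set for all planar graphs. Thus $\Z_4\subseteq\Z_3\subseteq\Z$. We use the disc, the half-disc, and the filled lima\c{c}on
\[
\Disc=\{|q-1|<1\},\qquad \Half=\{|q-2|\le 1,\ \re q\le 2\},\qquad \Lim=\{2-z-z^2 : |z|\le 1\}.
\]
Section \ref{preliminaries} gives a criterion for approximating a chromatic polynomial by those of $k$-connected planar graphs. In Section \ref{three section} we apply it with $k=3$.

\begin{theorem}(Theorem \ref{three closure})
We have $\Z_3\setminus\Half=\Z\setminus\Half$.
\end{theorem}

\begin{corollary}(Corollary \ref{three density})
The chromatic roots of $3$-connected planar graphs are dense in $\C\setminus(\Disc\cup\Half)$. In particular, $\Z_3$ contains the complement of the square $0<\re q<2$, $|\operatorname{Im} q|<1$.
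\end{corollary}

The approximation also preserves sign changes on the real line.

\begin{theorem}(Theorem \ref{real density})
The real chromatic roots of $3$-connected planar graphs are dense in $[2,3]$.
\end{theorem}

Without the connectivity condition this is due to Thomassen \cite{Tho97}. By contrast, Woodall showed that plane triangulations have no chromatic roots in $(2,2.546)$ \cite{Woo92}.

In Section \ref{four section} we turn to $4$-connected graphs.

\begin{theorem}(Theorem \ref{four density})
The chromatic roots of $4$-connected planar graphs are dense in $\C\setminus\Lim$. In particular, $\Z_4$ contains every $q$ with $|q-2|\ge 2$.
\end{theorem}

The graphs used so far have large faces. A separate construction handles triangulations.

\begin{theorem}(Theorem \ref{triangulation density})
The chromatic roots of $4$-connected plane triangulations are dense in the region $\re q\ge 5/2$, $|q-2|\ge 1$.
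\end{theorem}

These results do not determine $\Z_3$ completely. On $\Disc\setminus\Half$ they reduce the question to the same one for all planar graphs, which is open \cite{Sok04,BHR23}. In the interior of $\Half$ we do not know whether $\Z_3$ and $\Z$ agree.

\section{Preliminaries}\label{preliminaries}

All graphs are finite and simple, and plane graphs are drawn on the sphere. We write $c(G)$ for the number of components of $G$. A set $S\subseteq V(G)$ is a \textit{cut} if $c(G-S)\ge 2$. A non-complete graph is $k$-connected exactly when it has no cut of size less than $k$. Throughout, we put
\[u=q-2.\]

\subsection{Chromatic polynomials and plane graphs}

We will use the following known facts.

\begin{proposition}\label{properties}
\leavevmode
\begin{enumerate}[(i)]
\item If $G=G_1\cup G_2$ and $G_1\cap G_2$ is a complete graph $K_r$, $r\ge0$, then $P_G=P_{G_1}P_{G_2}/P_{K_r}$.
\item Every face of a $2$-connected plane graph is bounded by a cycle.
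\item \cite[Theorem 1.1]{Sok04} The chromatic roots of the planar graphs formed by internally disjoint paths of equal length between two vertices are dense in $\C\setminus\Disc$. In particular, $\C\setminus\Disc\subseteq\Z$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{minimal graph}
Let $q_0\notin\{0,1,2,3\}$ be a chromatic root of a planar graph. Then $q_0$ is a chromatic root of a $2$-connected non-complete plane graph in which every triangle bounds a face.
\end{lemma}

\begin{proof}
Take a plane graph $G$ with $P_G(q_0)=0$ and as few vertices as possible. It is not complete, because the roots of $K_1,\dots,K_4$ lie in $\{0,1,2,3\}$. If $G$ were disconnected, had a cut vertex, or had a triangle with vertices on both sides, then Proposition \ref{properties}(i) would give a smaller planar graph with root $q_0$.
\end{proof}

\begin{lemma}\label{face lemma}
Let $G$ be a $2$-connected plane graph and $S$ a cut. Suppose that the induced graph $G[S]$ is a forest, or a triangle bounding a face. Then the boundary of some face meets two components of $G-S$.
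\end{lemma}

\begin{proof}
Let $K$ be the forest $G[S]$ in the first case and the closed triangular face in the second. The complement of $K$ in the sphere is connected. Every face not contained in $K$ has a boundary vertex outside $S$, since otherwise both sides of a triangle would be faces and $G$ would be $K_3$.

Suppose that each such face meets only one component of $G-S$, and label its points by that component. Label each vertex $v\notin S$, and the interior of each edge at $v$, by the component of $v$. This defines a locally constant function on the complement of $K$. It is therefore constant, which contradicts $c(G-S)\ge2$.
\end{proof}

\subsection{Extensions}

A graph $G$ is \textit{$k$-anchored} at $X\subseteq V(G)$ if, for every vertex set $S$ with $|S|<k$, every component of $G-S$ meets $X$.

A \textit{$k$-extension} of $G$ is a graph $G'=G\cup L$ containing $G$ as a proper induced subgraph, such that $Y=V(G)\cap V(L)$ has exactly $k$ vertices and $L$ is $k$-anchored at $Y$. The extension \textit{bridges} a cut $S$ of $G$ if $Y$ meets two components of $G-S$.

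\begin{lemma}\label{extension lemma}
Let $G'$ be a $k$-extension of $G$, where $k\ge2$.
\begin{enumerate}[(i)]
\item If $G$ is $k$-anchored at $X$, then so is $G'$. If $G$ is $2$-connected and non-complete, then so is $G'$.
\item If $S\subseteq V(G)$ and $|S|<k$, then $c(G'-S)\le c(G-S)$. The inequality is strict if $G'$ bridges $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subseteq V(G')$ with $|S|<k$. Every component of $L-S$ meets $Y$, so every component of $G'-S$ contains a component of $G-S$. This gives (i) and the inequality in (ii).

Let $C$ be a component of $L-Y$ and let $N\subseteq Y$ be its set of neighbors. Then $C$ is a component of $L-N$ which misses $Y$, so $|N|=k$ and $N=Y$. Hence, for $S\subseteq V(G)$, all vertices of $Y\setminus S$ lie in one component of $G'-S$. This gives the strict inequality.
\end{proof}

\subsection{An approximation criterion}

Let $U\subseteq\C$ be open. A \textit{unit} on $U$ is a rational function with real coefficients and no zeros or poles in $U$. Convergence on $U$ always means locally uniform convergence. Let $\F_k(U)$ be the closure, in the space of holomorphic functions on $U$, of
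\[
\{gP_H : g \text{ is a unit on } U,\ H \text{ is a $k$-connected planar graph}\}.
\]
This set is stable under multiplication by units. By Hurwitz's theorem,
\begin{equation}\label{hurwitz}
P_G\in\F_k(U),\quad q_0\in U,\quad P_G(q_0)=0\qquad\Longrightarrow\qquad q_0\in\Z_k.
\end{equation}

\begin{proposition}\label{criterion}
Let $k\ge2$ and let $\G$ be a class of non-complete plane graphs. Suppose that for every $G\in\G$ and every cut $S$ of $G$ with $|S|<k$, there are $k$-extensions $G_n\in\G$ of $G$ bridging $S$, and units $g_n$, such that $g_nP_{G_n}\to P_G$ on $U$. Then $P_G\in\F_k(U)$ for every $G\in\G$.
\end{proposition}

\begin{proof}
An extension may create new small cuts, so we measure progress relative to a fixed set of vertices. Consider pairs $(G,X)$ such that $G\in\G$ is $k$-anchored at $X$. Every $G\in\G$ occurs in such a pair, with $X=V(G)$.

For distinct nonadjacent $x,y\in X$, let $\kappa_G(x,y)$ be the least size of a subset of $V(G)\setminus\{x,y\}$ separating $x$ from $y$. Let $\mathcal{S}_G(x,y)$ be the collection of separating sets of that size. Define
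\[
\pi(G,X)=\Bigl(\ \sum_{\{x,y\}}\bigl(k-\kappa_G(x,y)\bigr),\ \ \sum_{\{x,y\}}\ \sum_{S\in\mathcal{S}_G(x,y)}c(G-S)\ \Bigr),
\]
where $\{x,y\}$ ranges over the nonadjacent pairs in $X$ with $\kappa_G(x,y)<k$. We argue by induction on $\pi(G,X)\in\mathbb{Z}_{\ge0}^2$, ordered lexicographically.

If $G$ is $k$-connected, there is nothing to prove. Otherwise $G$ has a cut of size less than $k$. Each component left by this cut meets $X$, so $\kappa_G(x_0,y_0)<k$ for some nonadjacent $x_0,y_0\in X$. Choose $S_0\in\mathcal{S}_G(x_0,y_0)$ and let $G_n$ be the given extensions bridging $S_0$. They are $k$-anchored at $X$ by Lemma \ref{extension lemma}(i). We claim that $\pi(G_n,X)<\pi(G,X)$ for every $n$.

The nonadjacent pairs in $X$ are the same in both graphs, and $\kappa_{G_n}\ge\kappa_G$. So the first coordinate of $\pi$ does not increase. Suppose it is unchanged. Then the same pairs $\{x,y\}$ contribute for $G$ and $G_n$, with the same values of $\kappa$. For such a pair let $S\in\mathcal{S}_{G_n}(x,y)$. The set $S\cap V(G)$ separates $x$ from $y$ in $G$, so it has at least $\kappa_G(x,y)=|S|$ elements. Thus $S\subseteq V(G)$, and $\mathcal{S}_{G_n}(x,y)\subseteq\mathcal{S}_G(x,y)$. By Lemma \ref{extension lemma}(ii), no term of the second coordinate increases, and the term belonging to $\{x_0,y_0\}$ and $S_0$ decreases or disappears. This proves the claim.

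By induction $P_{G_n}\in\F_k(U)$ for every $n$. Therefore $P_G=\lim g_nP_{G_n}\in\F_k(U)$.
\end{proof}

\section{The $3$-connected planar graphs}\label{three section}

\subsection{Approximating an arbitrary planar graph}

The results of this section all come from the following statement.

\begin{theorem}\label{three approximation}
Every $q_0\notin\Half$ is the center of an open disc $U$ such that $P_G\in\F_3(U)$ for all $2$-connected non-complete planar graphs $G$.
\end{theorem}

\begin{proof}
Lemmas \ref{dominance} and \ref{chain extension} below verify the hypothesis of Proposition \ref{criterion} for $k=3$ and the class of $2$-connected non-complete plane graphs.
\end{proof}

A \textit{wedge} is a plane graph $W$ with an \textit{apex} $a$ and two \textit{ends} $b,c$ such that
\begin{enumerate}[(a)]
\item $b,a,c$ are consecutive on a cycle bounding a face, which we call the outer face;
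\item $b$ and $c$ are joined by a path in $W-a$;
\item $W$ is $3$-anchored at $\{a,b,c\}$.
\end{enumerate}
Let $W_0$ be a triangle. Given $W_m$ with apex $a$ and ends $b,c$, form $W_{m+1}$ by placing a new vertex $d$ in the outer face and joining it to $b$ and $c$. The outer face of $W_{m+1}$ is the new face bounded by $a,b,d,c$. Its apex is $b$, and its ends are $a$ and $d$.

\begin{lemma}\label{wedges}
Each $W_m$ is a wedge.
\end{lemma}

\begin{proof}
This is clear for $W_0$. Suppose that $W_m$ is a wedge. Then $W_{m+1}$ satisfies (a) by construction, and the path $a,c,d$ gives (b). For (c), let $|S|\le2$ and suppose that a component $C$ of $W_{m+1}-S$ misses $\{a,b,d\}$. Since $W_m$ is $3$-anchored at $\{a,b,c\}$, we have $c\in C$. The vertex $c$ is adjacent to $a$ and $d$, so $S=\{a,d\}$. But $c$ is joined to $b$ in $W_m-a$, so $b\in C$, a contradiction.
\end{proof}

Color the apex and the ends of $W_m$ so that the color of the apex differs from those of the ends. Let $A_m(q)$ be the number of extensions to a proper $q$-coloring of $W_m$ when the ends have the same color, and $B_m(q)$ the number when their colors differ. Then $A_0=0$ and $B_0=1$. Summing over the color of $c$, which may or may not equal that of $b$, gives
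\begin{equation}\label{wedge recursion}
A_{m+1}=A_m+uB_m,\qquad B_{m+1}=A_m+(u-1)B_m.
\end{equation}
In particular $A_m,B_m\in\mathbb{Z}[q]$. Put
\[
\sigma_m=A_m+uB_m,\qquad \tau_m=A_m-B_m.
\]

\begin{lemma}\label{dominance}
For every $q_0\notin\Half$ there are $m\ge0$ and an open disc $U\subseteq\C\setminus\Half$ centered at $q_0$ on which $|\tau_m|<|\sigma_m|$.
\end{lemma}

\begin{proof}
By continuity it is enough to prove the inequality at $q=q_0$. There we have $|u|>1$ or $\re u>0$. If $|u|>1$, take $m=0$, for which $\sigma_0=u$ and $\tau_0=-1$.

Suppose $\re u>0$. Equation (\ref{wedge recursion}) gives $A_{m+1}=B_{m+1}+B_m$, and hence
\[
B_{m+2}=uB_{m+1}+B_m,\qquad \tau_{m+1}=B_m,\qquad \sigma_{m+1}=B_{m+2}+B_{m+1}.
\]
The roots of $x^2-ux-1$ have product $-1$, and each satisfies
\[
0<\re u=\re(x-x^{-1})=(1-|x|^{-2})\re x.
\]
So they are $\lambda$ and $-\lambda^{-1}$, where $|\lambda|>1$ and $\re\lambda>0$. Write $B_m=\gamma\lambda^m+\gamma'(-\lambda)^{-m}$. If $\gamma=0$, then $u-1=B_1/B_0=-\lambda^{-1}$, which forces $\lambda=1$. Thus $\gamma\neq0$, and
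\[
\lim_{m\to\infty}\frac{\sigma_{m+1}}{\tau_{m+1}}=\lambda(\lambda+1).
\]
Both factors have modulus greater than $1$, so every sufficiently large $m$ works.
\end{proof}

\begin{lemma}\label{chain extension}
Let $m$ and $U$ be as in Lemma \ref{dominance}. Let $G$ be a $2$-connected plane graph with a cut $S$ of size $2$. Then there are $2$-connected plane $3$-extensions $G_n$ of $G$, for $n\ge2$, which bridge $S$ and satisfy
\[
(q-1)\sigma_m^{-n}P_{G_n}\longrightarrow P_G\quad\text{on } U.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{face lemma}, some facial cycle meets two components of $G-S$. Deleting $S$ from this cycle must leave two nonempty paths, lying in different components. Take $a\in S$ and let $b,c$ be its neighbors on the cycle. They lie in different components of $G-S$, and so are not adjacent.

Take $n$ copies of $W_m$ and identify all their apexes. Identify the second end of each copy with the first end of the next, merging the two edges from that vertex to the apex. Call the result $L_n$, its apex $a$, and its two remaining ends $b$ and $c$. Arranging the copies in order around $a$ shows that $L_n$ is a plane graph with $b,a,c$ consecutive on its outer face. We may therefore draw $L_n$ inside the chosen face of $G$, glued along the path $b,a,c$. Let $G_n$ be the resulting plane graph. Since $n\ge2$, it contains $G$ as a proper induced subgraph.

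We check that $L_n$ is $3$-anchored at $\{a,b,c\}$. Suppose $|S'|\le2$ and a component $C$ of $L_n-S'$ misses $\{a,b,c\}$. By property (c) of wedges, $C$ contains an end $v$ shared by two consecutive copies. By property (b), there are paths avoiding $a$ from $v$ to $b$ through the earlier copies, and from $v$ to $c$ through the later copies. With the edge $va$, these are three paths meeting only at $v$. One of them avoids $S'$, a contradiction. Thus $G_n$ is a $3$-extension bridging $S$, and it is $2$-connected by Lemma \ref{extension lemma}(i).

Let $q\ge3$ be an integer and fix the color of $a$. The colorings of one wedge are counted by the matrix $\tau_mI+B_mJ$, indexed by the other $q-1$ colors, where $J$ is the all-ones matrix. Since $\tau_m+(q-1)B_m=\sigma_m$, its $n$th power is
\[
\tau_m^nI+\frac{\sigma_m^n-\tau_m^n}{q-1}J.
\]
Let $G/bc$ be obtained from $G$ by identifying $b$ and $c$ and merging parallel edges. Summing over the proper colorings of $G$ gives the polynomial identity
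\[
(q-1)P_{G_n}=(\sigma_m^n-\tau_m^n)P_G+(q-1)\tau_m^nP_{G/bc}.
\]
Dividing by $\sigma_m^n$ gives the stated limit. The factor $(q-1)\sigma_m^{-n}$ is a unit on $U$, since $\sigma_m$ has no zero there and $1\in\Half$.
\end{proof}

\subsection{Complex roots}

\begin{theorem}\label{three closure}
We have $\Z_3\setminus\Half=\Z\setminus\Half$.
\end{theorem}

\begin{proof}
Since $\Half$ and $\Z_3$ are closed, it suffices to show that each chromatic root $q_0\notin\Half$ of a planar graph belongs to $\Z_3$. The numbers $0,1,2$ lie in $\Half$, and $3$ is a root of the $3$-connected graph $K_4$. For any other $q_0$, apply Lemma \ref{minimal graph}, Theorem \ref{three approximation}, and (\ref{hurwitz}).
\end{proof}

\begin{corollary}\label{three density}
The set $\Z_3$ contains $\C\setminus(\Disc\cup\Half)$. In particular, it contains the complement of the square $0<\re q<2$, $|\operatorname{Im}q|<1$.
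\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{three closure} and Proposition \ref{properties}(iii). The second follows because $\Disc\cup\Half$ lies in the closed square and $\Z_3$ is closed.
\end{proof}

\subsection{Real roots}

\begin{theorem}\label{real density}
The real chromatic roots of $3$-connected planar graphs are dense in $[2,3]$.
\end{theorem}

\begin{proof}
Let $I\subseteq(2,3)$ be a nonempty open interval. After shrinking $I$, we may assume it lies in a disc $U$ given by Theorem \ref{three approximation}. By Lemma \ref{sign change} below, some $P_G\in\F_3(U)$ takes both signs on $I$. Hence so does $gP_H$, for some unit $g$ and some $3$-connected planar graph $H$. As $g$ is real, continuous, and nonzero on $I$, the polynomial $P_H$ has a root in $I$.
\end{proof}

The next lemma is a form of Thomassen's density theorem for planar graphs \cite{Tho97}. We include a proof because we need a change of sign.

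\begin{lemma}\label{sign change}
For every nonempty open interval $I\subseteq(2,3)$, there is a $2$-connected non-complete planar graph whose chromatic polynomial takes both signs on $I$.
\end{lemma}

\begin{proof}
For $r,s\ge1$, let $G_{r,s}$ be obtained from $K_4$ by replacing one edge with $r$ paths of length $2$ and $s$ paths of length $3$. This graph is planar, $2$-connected, and non-complete. Distinguishing whether the ends of the replaced edge have the same color gives
\[
P_{G_{r,s}}=q(q-1)(q-2)^{r+1}(q^2-3q+3)^s\,\bigl(q-3+y_2^ry_3^s\bigr),
\]
where
\[
y_2=\frac{q-1}{q-2},\qquad y_3=\frac{q^2-3q+2}{q^2-3q+3}.
\]
For $q>2$ we have $0<y_3<1<y_2$. The positive function $f=-\log y_2/\log y_3$ is real-analytic on $(2,\infty)$ and tends to infinity with $q$, so it is not constant on $I$. Choose $q_1,q_2\in I$ and $r,s$ with $f(q_1)<s/r<f(q_2)$. Then $y_2^ry_3^s$ is less than $1$ at $q_1$ and greater than $1$ at $q_2$. For large $N$, the chromatic polynomial of $G_{Nr,Ns}$ is therefore negative at $q_1$ and positive at $q_2$.
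\end{proof}

\section{The $4$-connected planar graphs}\label{four section}

A chain of wedges is attached at three vertices, so it cannot be used to reach $4$-connectivity. We replace it by a strip of triangles attached along two disjoint edges.

\subsection{Density outside the lima\c{c}on}

\begin{theorem}\label{four density}
The set $\Z_4$ contains $\C\setminus\Lim$. In particular, it contains every $q$ with $|q-2|\ge2$.
\end{theorem}

\begin{proof}
Let $U=\C\setminus\Lim$, and let $\G$ be the class of $2$-connected non-complete plane graphs in which every triangle bounds a face. Lemmas \ref{strip extension} and \ref{strip limit} below, with Proposition \ref{criterion}, show that $P_G\in\F_4(U)$ for all $G\in\G$.

By Lemma \ref{limacon}(i) and Proposition \ref{properties}(iii), the chromatic roots of planar graphs are dense in $U$, and $U$ misses $\{0,1,2,3\}$. By Lemma \ref{minimal graph} and (\ref{hurwitz}), each such root in $U$ lies in $\Z_4$. The last statement holds because $|z+z^2|\le2$ for $|z|\le1$ and $\Z_4$ is closed.
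\end{proof}

\begin{lemma}\label{limacon}
\leavevmode
\begin{enumerate}[(i)]
\item The set $\Lim$ contains $\Disc$ and $\{0,1,2,3\}$.
\item If $q\notin\Lim$, then $|u|>1$, and both roots of $z^2+z+u$ have modulus less than $|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=e^{i\theta}$ we have $|1-z-z^2|=|1+2i\sin\theta|\ge1$. Also $1-z-z^2$ has a zero in the open unit disc. By Rouch\'e's theorem it takes every value of modulus less than $1$ there, so $\Disc\subseteq\Lim$. The points $0,2,3$ come from $z=1,0,e^{2\pi i/3}$.

If $q\notin\Lim$, both roots of $z^2+z+u$ have modulus greater than $1$. Their product is $u$, which gives (ii).
\end{proof}

For odd $n\ge7$, let $R_n$ be the graph on $x_0,\dots,x_{n+1}$ in which $x_i$ and $x_j$ are adjacent when $1\le|i-j|\le2$. It is a plane strip of triangles, with the odd vertices along one side and the even vertices along the other. Its \textit{terminals} $x_0,x_1,x_n,x_{n+1}$ occur in this order on its outer cycle.

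\begin{lemma}\label{strip extension}
Let $G\in\G$ and let $S$ be a cut with $|S|\le3$. There are two disjoint edges of $G$ such that, for every odd $n\ge7$, gluing the edges $x_0x_1$ and $x_nx_{n+1}$ of $R_n$ to them gives a $4$-extension $G_n\in\G$ which bridges $S$.
\end{lemma}

\begin{proof}
The graph $G[S]$ is a forest or a facial triangle. By Lemma \ref{face lemma}, some face $f$ has boundary vertices $b,c$ in different components of $G-S$. Orient the boundary of $f$ and let $b^+,c^+$ be their successors. Since $b$ and $c$ are not adjacent, the edges $bb^+$ and $cc^+$ are disjoint. Draw $R_n$ inside $f$ with $(x_0,x_1,x_n,x_{n+1})=(b,b^+,c,c^+)$, and call the result $G_n$. It contains $G$ as a proper induced subgraph.

From a non-terminal vertex $x_i$, the paths $x_i,x_{i-2},x_{i-4},\dots$ and $x_i,x_{i-1},x_{i-3},\dots$ lead to the two terminals $x_0,x_1$. Two similar paths lead to $x_n,x_{n+1}$. These four paths meet only at $x_i$, so $R_n$ is $4$-anchored at its terminals. Thus $G_n$ is a $4$-extension bridging $S$. It is $2$-connected and non-complete by Lemma \ref{extension lemma}(i).

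The face $f$ is not a triangle, so every triangle of $G$ still bounds a face of $G_n$. Since $n\ge7$, no new vertex is adjacent to terminals at both ends of the strip. Hence every triangle containing a new vertex lies in $R_n$. It has the form $x_ix_{i+1}x_{i+2}$ and bounds a face. So $G_n\in\G$.
\end{proof}

The eigenvalues in the next proof are those familiar from the chromatic polynomials of antiprisms; the transfer matrix method goes back to \cite{BDS72}.

\begin{lemma}\label{strip limit}
For the graphs $G_n$ of Lemma \ref{strip extension}, we have
\[
q(q-1)u^{-n}P_{G_n}\longrightarrow P_G\quad\text{on } \C\setminus\Lim.
\]
\end{lemma}

\begin{proof}
First let $q\ge3$ be an integer. On functions of an ordered pair $(x,y)$ of distinct colors, define
\[
(T\phi)(x,y)=\sum_{z\neq x,y}\phi(y,z).
\]
Fix distinct colors $s,t$. Let $X_s$ and $Y_s$ be the indicator functions of $x=s$ and $y=s$, and let $E_{st}=X_sY_t$. Then $(T^nE_{st})(x,y)$ counts the proper colorings of $R_n$ whose terminals have colors $x,y,s,t$. Directly from the definition,
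\begin{equation}\label{transfer}
T1=u\cdot 1,\qquad TX_s=uY_s,\qquad TY_s=1-X_s-Y_s,\qquad TE_{st}=Y_s-E_{ts},
\end{equation}
and the same holds with $s$ and $t$ interchanged.

Let $M=M(q)$ be the operator defined by (\ref{transfer}) on the vector space with formal basis
\[
1,\quad X_s,\ Y_s,\quad X_t,\ Y_t,\quad E_{st},\ E_{ts}.
\]
Its entries are polynomials in $q$. For a basis element $\phi$, let $\ell(\phi)$ be the sum of $\phi$ over all proper colorings of $G$, where $x,y,s,t$ are the colors of $b,b^+,c,c^+$. This counts colorings of $G$ in which prescribed vertices agree, so it is a polynomial in $q$. Extending $\ell$ linearly, we get
\[
\ell(1)=P_G,\qquad \ell(M^nE_{st})=P_{G_n}.
\]
These are polynomial identities, so they hold for all complex $q$.

The matrix of $M$ is block triangular, with characteristic polynomial
\[
(z-u)(z^2+z+u)^2(z^2-1).
\]
For $q\notin\Lim$, Lemma \ref{limacon}(ii) shows that $u$ is a simple eigenvalue whose modulus exceeds that of all the others. Hence $u^{-n}M^n$ converges, locally uniformly in $q$, to the spectral projection onto the eigenvector $1$.

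Define a linear functional $\nu$ by giving it the value $1$ on $1$, the value $1/q$ on $X_s,Y_s,X_t,Y_t$, and the value $1/(q(q-1))$ on $E_{st},E_{ts}$. Equation (\ref{transfer}) gives $\nu M=u\nu$. So the spectral projection is $\phi\mapsto\nu(\phi)1$, and
\[
u^{-n}P_{G_n}\longrightarrow\nu(E_{st})\,\ell(1)=\frac{P_G}{q(q-1)}.
\]
Finally, $q(q-1)u^{-n}$ is a unit on $\C\setminus\Lim$ by Lemma \ref{limacon}(i).
\end{proof}

\subsection{Triangulations}

For $m\ge3$ and even $n\ge2$, draw $m$ internally disjoint paths of length $n$ between two \textit{poles}. In each of the $m$ faces place a new vertex, called a \textit{hub}, and join it to every vertex on the boundary of that face. Let $T_{m,n}$ be the resulting plane triangulation.

As in Sokal's argument for the underlying graph of paths \cite{Sok04}, we use one parameter to bring several eigenvalues close together and the other to amplify their differences.

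\begin{theorem}\label{triangulation density}
The triangulations $T_{m,n}$ are $4$-connected, and their chromatic roots are dense in the region $\re q\ge5/2$, $|q-2|\ge1$.
\end{theorem}

\begin{proof}
Connectivity is part of Lemma \ref{triangulation formula}. The points $q_0$ allowed in Lemma \ref{rescaling} are dense in the stated region.
\end{proof}

\begin{lemma}\label{triangulation formula}
The graph $T_{m,n}$ is $4$-connected, and
\[
P_{T_{m,n}}=q\bigl(\mu_0^m+(q-1)\mu_1^m+(q^2-3q+1)\mu_2^m\bigr),
\]
where
\begin{gather*}
\mu_0=\alpha+(q-2)\beta+q-1,\qquad \mu_1=\alpha+(q-3)\beta,\qquad \mu_2=\alpha-\beta,\\
\alpha=\frac{(q-2)^n-1}{q-1},\qquad \beta=\frac{(q-3)^n-1}{q-2}.
\end{gather*}
\end{lemma}

\begin{proof}
The hubs are pairwise nonadjacent and the union of the paths has no triangle. So each triangle consists of a hub and an edge of a neighboring path, and bounds a face. By Lemma \ref{face lemma}, a cut of size at most $3$ would give a face with two nonadjacent boundary vertices, which is impossible.

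Let $q\ge4$ be an integer. Since $n$ is even, the number of walks of length $n$ between two given vertices of $K_r$ is $((r-1)^n-1)/r$ if they are distinct, and one more if they coincide. Suppose the poles and hubs are properly colored. If the poles have different colors, the interior of a path can then be colored in $\alpha$ ways when its two hubs agree and in $\beta$ ways when they differ. If the poles have the same color, these numbers are $\alpha+1$ and $\beta+1$.

The sum over the colors of the hubs is the trace of the $m$th power of a matrix. When the poles agree, this matrix has size $q-1$, diagonal entries $\alpha+1$, and other entries $\beta+1$. Its eigenvalues are $\mu_0$ once and $\mu_2$ with multiplicity $q-2$. When the poles differ, it has size $q-2$, diagonal entries $\alpha$, and other entries $\beta$. Its eigenvalues are $\mu_1$ once and $\mu_2$ with multiplicity $q-3$. The two cases arise from $q$ and $q(q-1)$ colorings of the poles, and adding them gives the formula.
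\end{proof}

\begin{lemma}\label{rescaling}
Let $q_0$ be non-real, with $\re q_0>5/2$, $|q_0-2|>1$, and $|q_0-3|\neq1$. Then $q_0$ is a limit of chromatic roots of the graphs $T_{m,n}$.
\end{lemma}

\begin{proof}
Define functions $\varepsilon_n,h,\rho,a_0,a_1,a_2$ of $q$ according to the following two cases:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
 & \varepsilon_n & h & \rho & (a_0,a_1,a_2)\\ \hline
|q_0-3|>1 & \dfrac{\beta}{\alpha} & \dfrac{q-1}{q-2} & \dfrac{q-3}{q-2} & (q-2,\ q-3,\ -1)\\
|q_0-3|<1 & \dfrac{1}{\alpha} & q-1 & \dfrac{1}{q-2} & \Bigl(q-2,\ \dfrac{3-q}{q-2},\ \dfrac{1}{q-2}\Bigr)
\end{array}
\]
In both cases $0<|\rho(q_0)|<1$. Uniformly on a small disc about $q_0$, as $n\to\infty$ we have
\[
\varepsilon_n=h\rho^n(1+o(1)),\qquad \frac{\mu_j}{\alpha}=1+\varepsilon_n\bigl(a_j+o(1)\bigr)\quad (j=0,1,2).
\]
Since $\rho$ is a M\"obius transformation, $\eta=\rho'(q_0)/\rho(q_0)$ is nonzero.

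Put $m_n=\lceil|\varepsilon_n(q_0)|^{-1}\rceil$, which tends to infinity. Along a subsequence of even $n$, the numbers $m_n\varepsilon_n(q_0)$ converge to some $\omega$ with $|\omega|=1$. Along this subsequence,
\[
m_n\varepsilon_n(q_0+z/n)\longrightarrow\omega e^{\eta z}
\]
locally uniformly in $z\in\C$. Lemma \ref{triangulation formula} now gives
\begin{equation}\label{scaling limit}
\frac{P_{T_{m_n,n}}(q)}{q\,\alpha(q)^{m_n}}\bigg|_{q=q_0+z/n}\longrightarrow \Phi(\omega e^{\eta z})
\end{equation}
locally uniformly in $z$, where
\[
\Phi(w)=e^{a_0(q_0)w}+(q_0-1)e^{a_1(q_0)w}+(q_0^2-3q_0+1)e^{a_2(q_0)w}.
\]

Since $q_0$ is not real, the three coefficients are nonzero and the three numbers $a_j(q_0)$ are distinct. If $\Phi$ had only finitely many zeros, Hadamard's factorization theorem would give $\Phi(w)=p(w)e^{aw}$ for a polynomial $p$ and a constant $a$. This is impossible, because distinct exponentials are linearly independent over $\C[w]$. So $\Phi$ has a zero $w\neq0$, and $w=\omega e^{\eta z_0}$ for some $z_0\in\C$.

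Thus the limit in (\ref{scaling limit}) vanishes at $z_0$ but not identically. By Hurwitz's theorem, $P_{T_{m_n,n}}$ has a root $q_0+(z_0+o(1))/n$ along the subsequence.
\end{proof}

We close with the dual statements for flow polynomials.

\begin{corollary}
The flow roots of $3$-connected planar graphs are dense in $\C\setminus(\Disc\cup\Half)$, and their real flow roots are dense in $[2,3]$. The flow roots of $3$-connected planar cubic graphs are dense in the region $\re q\ge5/2$, $|q-2|\ge1$.
\end{corollary}

\begin{proof}
The dual of a $3$-connected plane graph $G$ is simple and $3$-connected, and its flow polynomial is $P_G(q)/q$. It is cubic when $G$ is a triangulation. Now apply Corollary \ref{three density} and Theorems \ref{real density} and \ref{triangulation density}.
\end{proof}

\end{document}
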